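\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25truemm]{geometry}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\umod}{\underline{mod}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\StPic}{StPic}

\title{Stable Picard groups and stable rigidity of mesh algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

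\begin{document}

\begin{abstract}
We study the stable equivalences of finite-dimensional mesh algebras.
Over $\C$, for loop-free mesh algebras of type $A_n$ with $n\ge6$, or $D_n$ with $n\ge5$ odd, we show that every stable autoequivalence of Morita type lifts to a derived equivalence.
We also show that the stable Picard group, modulo Morita equivalences and the shift, is a braid group modulo its center.
For all Dynkin types of rank at least four, over any algebraically closed field, we determine which mesh algebras are the only self-injective algebras in their stable equivalence class of Morita type.
The preprojective algebras are among them.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $K$ be an algebraically closed field.
A standard derived equivalence between self-injective $K$-algebras induces a \textit{stable equivalence of Morita type} \cite{Rickard}, and a stable equivalence obtained in this way is said to \textit{lift}.
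For a self-injective algebra $\Lambda$ there are three basic questions.
Which algebras are stably equivalent to $\Lambda$?
What is the \textit{stable Picard group} $\StPic\Lambda$ of stable autoequivalences of Morita type?
Which of its elements lift?

For representation-finite algebras the answers can be read from the Auslander--Reiten quiver, and all stable equivalences of Morita type lift \cite{Asashiba,CKL,LL}.
Lifting already fails for some tame local algebras \cite{Dugas-auto}, and little is known for wild algebras.

We consider these questions for \textit{mesh algebras}.
They are the self-injective algebras attached to the translation quivers $Q=\Z\Delta/G$, where $\Delta$ is a simply-laced Dynkin diagram and $G$ is an infinite cyclic group.
The case $G=\langle\tau\rangle$ gives the preprojective algebra of $\Delta$.
Asai \cite{Asai} computed the Grothendieck groups of their stable categories.
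He deduced that two stably equivalent mesh algebras with $\Delta\ne A_1$ are isomorphic.
That theorem compares mesh algebras only with each other, and it does not describe the equivalences.
Our main result describes them for two infinite families.
We write $h$ for the Coxeter number of $\Delta$ and $B_m$ for the braid group on $m$ strands.

\begin{Th}\label{main}
Let $K=\C$, and let $\Delta$ be $A_n$ with $n\ge6$ or $D_n$ with $n\ge5$ odd.
Let $\Lambda$ be a mesh algebra of type $\Delta$ whose quiver has no loops, and put $m=\lfloor h/2\rfloor$.
\begin{itemize}
\item[(1)] Let $F$ be any triangle autoequivalence of $\umod\Lambda$.
Its images of the simple modules are obtained from the simple modules by finitely many mutations and a shift.
Moreover, $F$ agrees on the simple modules with a functor induced by a standard derived autoequivalence.
\item[(2)] Every stable autoequivalence of Morita type of $\Lambda$ lifts.
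\item[(3)] There is a surjective homomorphism
\[\StPic\Lambda\to B_m/Z(B_m)\]
whose kernel is generated by the Morita autoequivalences and the shift.
\end{itemize}
\end{Th}

The condition on loops removes one algebra for each even $n$.
Our second result concerns the first question, in every Dynkin type and every characteristic.
Let $\pi\in\Aut\Z\Delta$ be the Nakayama permutation.

\begin{Th}\label{rigid}
Let $\Lambda$ be the mesh algebra of $\Z\Delta/G$, where $\Delta$ has at least four vertices.
The following are equivalent.
\begin{itemize}
\item[(a)] $\tau\in\langle\pi,G\rangle$.
\item[(b)] Every connected self-injective algebra which is stably equivalent of Morita type to $\Lambda$ is Morita equivalent to $\Lambda$.
\item[(c)] Every algebra which is derived equivalent to $\Lambda$ is Morita equivalent to $\Lambda$.
\end{itemize}
\end{Th}

For example, $\Z A_n/\langle\tau^k\rangle$ satisfies (a) if and only if $\gcd(k,n-1)=1$.
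Every preprojective algebra satisfies (a).
For these algebras (c) is due to Aihara and Mizuno \cite{AM}, and Mizuno \cite{Mizuno} described the derived Picard groups.
The two theorems together answer all three questions in the following case.

\begin{Cor}
Let $\Pi$ be the complex preprojective algebra of type $A_n$ with $n\ge6$, or $D_n$ with $n\ge5$ odd.
Every stable equivalence of Morita type from a connected self-injective algebra $B$ to $\Pi$ lifts, and $B$ is Morita equivalent to $\Pi$.
The group $\StPic\Pi$ is given by Theorem \ref{main} (3).
\end{Cor}

The key to Theorem \ref{main} is a surface.
In type $A$, the graded stable category is the Fukaya--Seidel category of a plane curve singularity \cite{DiDedda}.
Hence exceptional objects give simple closed curves on the Milnor fiber, which is a cyclic cover of a punctured plane.
The Ext-groups of the simple modules force their images under any equivalence to project to figure-eight curves, and these encode a chain of arcs.
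Mutation acts on chains by half twists.
Finally we show that the chain determines the objects.

Several ideas come from earlier work.
The use of curves to control autoequivalences follows Auroux and Smith \cite{AS}, and the description of twists by arcs goes back to Khovanov and Seidel \cite{KS}.
Fraser \cite{Fraser} conjectured that the cluster modular groups of Grassmannians are governed by braid groups; see also \cite{Hughes}.
Theorem \ref{main} (3) is a statement of the same kind, and for $A_n$ with $n$ odd the singularity which occurs is one of those attached to Grassmannians.
The proof of Theorem \ref{rigid} extends the way in which preprojective algebras are recognized from their third syzygies in \cite{BES}.

We do not prove Theorem \ref{main} for $D_n$ with $n$ even, for $E_6,E_7,E_8$, or in positive characteristic.
For those diagrams we have no suitable surface model.

\subsection{Conventions}

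Modules are finite-dimensional right modules, and $D=\Hom_K(?,K)$.
In a triangulated category we write $\Hom^r(X,Y)=\Hom(X,Y[r])$ and $\Hom^*=\bigoplus_r\Hom^r$, and $\chi$ is the Euler form.
An object $X$ is \textit{exceptional} if $\Hom^*(X,X)=K$.
The Serre functor is $\bS$, and we put
\[\nu=\bS\circ[-2].\]
The Nakayama functor of a stable category is $\bS\circ[1]$.
The symbol $\tau$ always denotes the translation of a quiver.

\section{Preliminary}

\subsection{Mesh categories}

Let $\Delta\ne A_1$, let $\cM$ be the mesh category of $\Z\Delta$, and put $\cD=\umod\cM$.
We write $S_u$ and $P_u$ for the simple and the projective module at a vertex $u$.
Each $\rho\in\Aut\Z\Delta$ induces an autoequivalence $\rho_*$ of $\cD$ with $\rho_*S_u=S_{\rho u}$.
Put $\kappa=\pi\tau^{-1}$.
It is central in $\Aut\Z\Delta$, and $\kappa^2=\tau^{-h}$.

\begin{Lem}[{\cite{Dugas-mesh}, \cite[Propositions 3.3 and 4.3]{Asai}}]\label{basic}
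There are exact sequences
\[0\to S_{\kappa u}\to P_{\tau^{-1}u}\to\bigoplus_{u\to v}P_v\to P_u\to S_u\to0.\]
Every $X\in\cD$ satisfies $\nu X\cong\tau_*^{-1}X$, $X[-3]\cong\kappa_*X$ and $\bS X[1]\cong\pi_*^{-1}X$.
In particular $\nu^hX\cong X[-6]$.
\end{Lem}

The references allow a twist by an automorphism which fixes all vertices.
Such an automorphism of $\cM$ rescales the arrows.
Since $\Delta$ is a tree, it is given by scalars at the vertices, so it does not change the isomorphism class of any object.

Let $\Lambda=\cM/G$ be a mesh algebra.
It is $G$-graded, and its graded modules are the $\cM$-modules.
The push-down functor $\Phi\colon\cD\to\umod\Lambda$ is exact, commutes with $\nu$ on objects, and satisfies
\begin{equation}\label{cover}
\Hom^r(\Phi X,\Phi Y)\cong\bigoplus_{g\in G}\Hom^r(X,g_*Y).
\end{equation}
The groups $G$ and $\langle\tau\rangle$ act freely on the isomorphism classes of nonzero objects of $\cD$.
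Two indecomposable objects with the same push-down lie in one $G$-orbit \cite{Gabriel}.

\subsection{Mutation}

Let $B$ be a self-injective algebra.
Let $U$ be a set of simple $B$-modules which is stable under the Nakayama functor and satisfies $\Ext^1_B(U,U)=0$.
The \textit{mutation} at $U$ of the family of simple modules is the following family in $\umod B$.
Each $S\in U$ is replaced by $S[-1]$, and each $S\notin U$ by the cone of its minimal right $\add U[-1]$-approximation.
The \textit{inverse mutation} is defined dually.
These operations use only the triangulated structure, so they also apply to the images of the simple modules under an equivalence.

\begin{Prop}\label{tools}
Let $B$ be a connected non-simple self-injective algebra.
\begin{itemize}
\item[(1)] \cite{Dugas-sms}
For $U$ as above, there are a self-injective algebra $B'$ and a standard derived equivalence from $B'$ to $B$ whose induced stable equivalence sends the simple modules to the mutation at $U$.
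The same holds for the inverse mutation.
\item[(2)] \cite{Linckelmann}
A stable equivalence of Morita type between such algebras which sends simple modules to simple modules is induced by a Morita equivalence.
\item[(3)] \cite{Rouquier}
Let $F\colon\umod B\to\umod\Lambda$ be of Morita type, where $\Lambda$ is connected, self-injective and $\Z$-graded.
Then $B$ has a $\Z$-grading for which $F$ comes from an equivalence of the graded stable categories commuting with the degree shift.
\end{itemize}
\end{Prop}

\section{Proof of Theorem \ref{rigid}}

We first give a criterion for an algebra to be a mesh algebra.

\begin{Prop}\label{recognize}
Let $\Lambda=\cM/G$ be a mesh algebra and $B$ a basic connected self-injective algebra.
Let $F\colon\umod B\to\umod\Lambda$ be a stable equivalence of Morita type.
If $\nu$ permutes the images of the simple $B$-modules, then $B\cong\Lambda$.
\end{Prop}

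\begin{proof}
By Proposition \ref{tools} (3), we have $B\cong\hat B/G$ for a locally bounded self-injective category $\hat B$, together with a $G$-equivariant equivalence $\umod\hat B\cong\cD$.
The quiver $\hat Q$ of $\hat B$ is connected, because $\cD$ is connected.
The simple $\hat B$-modules $S_a$ are permuted by $\nu$ and by $\bS[1]$, hence also by $[3]$.
Define a permutation $\tau$ of the vertices by $\nu S_a=S_{\tau^{-1}a}$.
By Lemma \ref{basic}, $\langle\tau\rangle$ acts freely and some nonzero power of $\tau$ lies in $G$.

Serre duality gives $\Ext^2(S_a,S_b)\cong D\Hom(S_b,S_{\tau^{-1}a})$ and perfect pairings
\begin{equation}\label{pairing}
\Ext^1(S_a,S_b)\times\Ext^1(S_b,S_{\tau^{-1}a})\to\Ext^2(S_a,S_{\tau^{-1}a})=K.
\end{equation}
So there are as many arrows $a\to b$ as arrows $b\to\tau^{-1}a$, and exactly one relation starts at $a$.
Since $S_a[-3]$ is simple, the minimal resolution of $S_a$ gives
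\[\dim P_a+\dim P_{\tau^{-1}a}=2+\sum_{a\to b}\dim P_b.\]
Summing $\dim P_a$ over a period of $\tau$, we obtain a bounded positive $\tau$-invariant function $f$ with
\[2f(a)>\sum_{a\to b}f(b).\]

This inequality excludes multiple arrows.
It also excludes loops, since a loop at $a$ forces a second arrow $a\to\tau^{-1}a$.
By \cite{Riedtmann,HPR}, we have $\hat Q\cong\Z\Delta'/H$ with $\Delta'$ Dynkin and $H$ admissible.
A nontrivial admissible group contains a nonzero power of $\tau$, so $H$ is trivial.

All paths from $a$ to $\tau^{-1}a$ in $\Z\Delta'$ have length two.
By \eqref{pairing}, each of them occurs in the relation at $a$ with a nonzero coefficient.
After rescaling the arrows, $\hat B$ is therefore the mesh category of $\Z\Delta'$.
A generator of $G$ acts by a quiver automorphism composed with scalars at the vertices.
These scalars can be removed by conjugation, because all $G$-orbits are infinite.
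Hence $B$ is the mesh algebra of $\Z\Delta'/G$.
By \cite[Theorem 1.2]{Asai}, $B\cong\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
(a)$\Rightarrow$(b).
We may take the given algebra $B$ to be basic.
The images of its simple modules are push-downs, by Proposition \ref{tools} (3).
By (a) and Lemma \ref{basic}, $\nu$ acts on push-downs as a power of $\bS[1]$.
Since $\bS[1]$ permutes the simple $B$-modules, Proposition \ref{recognize} applies.

(b)$\Rightarrow$(c).
An algebra derived equivalent to $\Lambda$ is connected and self-injective \cite{AlNofayan}, and it is stably equivalent of Morita type to $\Lambda$ \cite{Rickard}.

(c)$\Rightarrow$(a).
Assume $\tau\notin\langle\pi,G\rangle$.
The torsion subgroup of the abelian group $\langle\tau,\pi,G\rangle$ is generated by one diagram automorphism.
So we can choose a vertex $u$ with trivial stabilizer which lies over an end vertex of $\Delta$.
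Let $U$ be the Nakayama orbit of the simple $\Lambda$-module $\Phi S_u$.
Then $\Phi S_{\tau^{-1}u}\notin U$.

Since $\Delta$ has at least four vertices, we have $\Ext^1(U,U)=0$.
For the same reason, the module $(\Phi S_{\tau^{-1}u})[-1]=\rad\Phi P_{\tau^{-1}u}$ has at least two composition factors outside $U$.
The mutation at $U$ consists of $U[-1]$ and of modules with exactly one composition factor outside $U$.
It therefore contains $(\Phi S_u)[-1]$ but not $\nu(\Phi S_u)[-1]$.
So the simple modules of the algebra $B'$ in Proposition \ref{tools} (1) are not permuted by $\nu$, and $B'$ is not Morita equivalent to $\Lambda$.
\end{proof}

\section{Standard systems}

From now on, $K$, $\Delta$ and $m$ are as in Theorem \ref{main}.
Thus $h\ge7$ and $m\ge3$.
We number $A_n$ linearly.
In $D_n$, the vertices $1,\dots,n-2$ form a chain, and $n-1,n$ are attached to $n-2$.

The vertices of $\Z\Delta$ are the pairs $(i,p)$ with $p\equiv i\pmod2$, except that $p\equiv n-1$ for the vertex $n$ of $D_n$.
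We call $i$ the \textit{row} of $(i,p)$.
The arrows are $(i,p)\to(j,p+1)$ for $j$ adjacent to $i$, and
\[\tau^{-1}(i,p)=(i,p+2),\qquad\kappa(i,p)=(i^*,p+h).\]
Here $*$ is the nontrivial automorphism of $\Delta$.
In these types $\Aut\Z\Delta=\langle\tau,\kappa\rangle$.

\begin{Def}
A family $X=(X_u)$ of objects of $\cD$, indexed by the vertices of $\Z\Delta$, is a \textit{standard system} if the following hold.
\begin{itemize}
\item[(S1)] $\nu X_u\cong X_{\tau^{-1}u}$ and $X_u[-3]\cong X_{\kappa u}$.
\item[(S2)] For $r=0,1,2$, the space $\Hom^r(X_u,X_v)$ is one-dimensional in the cases
\[r=0,\ v=u;\qquad r=1,\ u\to v;\qquad r=2,\ v=\tau^{-1}u,\]
and is zero otherwise.
\end{itemize}
Two standard systems $X,X'$ are \textit{equivalent} if there are $j,r\in\Z$ with $X'_u\cong\nu^jX_u[r]$ for all $u$.
\end{Def}

The simple modules form a standard system $S$, and autoequivalences of $\cD$ preserve standard systems.
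By (S1) and Lemma \ref{basic}, we have $\rho_*X_u\cong X_{\rho u}$ for all $\rho\in\Aut\Z\Delta$.

Conditions (S1) and (S2) determine $\Hom^r(X_u,X_v)$ for all $r$.
In particular each $X_u$ is exceptional.
Put $N=2h$ in type $A$ and $N=h$ in type $D$.
For $i,j<m$, the space $\Hom^*(X_{i,p},X_{j,q})$ has dimension at most one, and it is nonzero exactly when
\begin{equation}\label{table}
i=j\text{ and }q-p\equiv0,2\pmod N,\qquad\text{or}\qquad|i-j|=1\text{ and }q-p\equiv1\pmod N.
\end{equation}

\begin{Lem}\label{lift}
Let $\Lambda=\cM/G$ have no loops, and let $F$ be a triangle autoequivalence of $\umod\Lambda$.
There is a standard system $X(F)$ with $\Phi X(F)_u\cong F\Phi S_u$ for all $u$.
It is unique up to equivalence.
\end{Lem}

\begin{proof}
The indecomposable module $F\Phi S_u$ has no self-extensions.
Such a module is gradable (see \cite[Section 6]{KMV}), so it is a push-down.

The quiver of $\Lambda$ has no multiple arrows.
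By \eqref{cover}, we obtain the following property.
\begin{quote}
$(*)$ Given an arrow $u\to v$ and a lift $Y$ of $F\Phi S_u$, exactly one lift $Y'$ of $F\Phi S_v$ satisfies $\Hom^1(Y,Y')\ne0$.
\end{quote}
Take a slice of $\Z\Delta$ with a unique source, and choose a lift at the source.
Use $(*)$ to choose lifts $X_u$ on the slice, and extend them to all vertices by $X_{\tau^{-1}u}=\nu X_u$.
Then $\Phi X_u\cong F\Phi S_u$, because $F$ commutes with $\nu$.
By Serre duality, $\Hom^r(X_u,X_v)\ne0$ in each of the three cases listed in (S2).

Both $X_u[-3]$ and $X_{\kappa u}$ lift $F\Phi S_{\kappa u}$.
Hence $X_u[-3]\cong(g_u)_*X_{\kappa u}$ for a unique $g_u\in G$.
By $(*)$, we have $g_u=g_v$ for every arrow $u\to v$, so $g=g_u$ is independent of $u$.
The relations $\kappa^2=\tau^{-h}$ and $X_u[-6]\cong\nu^hX_u$ give $g^2=1$, and thus $g=1$.
This proves (S1).

Now \eqref{cover} yields
\[\sum_{g\in G}\dim\Hom^r(X_u,X_{gv})=\sum_{g\in G}\dim\Hom^r(S_u,S_{gv}).\]
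For $r=0,1,2$, each term on the left is at least the corresponding term on the right.
This proves (S2).
The only choice was the first lift, and changing it applies an element of $G\subset\langle\tau,\kappa\rangle$.
\end{proof}

Let $X$ be a standard system and $1\le i<m$.
By \eqref{table}, the objects $X_{i,p}$ with $p$ taken modulo $N$ form an \textit{exceptional cycle} $E_1,\dots,E_{N/2}$.
This means that they are exceptional, that $\bS$ permutes them cyclically up to shift, and that there are no morphisms between them except those forced by Serre duality.
By \cite[Section 4]{BPP}, the twist
\[T(Y)=\cone\Big(\bigoplus_t\Hom^*(E_t,Y)\otimes E_t\to Y\Big)\]
is an autoequivalence of $\cD$.
So $\mu_iX:=(TX_u)_u$ is a standard system.
From (S1) and (S2) we compute
\begin{equation}\label{mut}
(\mu_iX)_{j,q}=\begin{cases}
X_{j,q-2}[-1]&(j\in\{i,i^*\}),\\
\cone\big(\bigoplus_lX_{l,q-1}[-1]\to X_{j,q}\big)&(\text{otherwise}),
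\end{cases}
\end{equation}
where $l$ runs over the elements of $\{i,i^*\}$ adjacent to $j$.
The system $\mu_iX$ has the same cycle as $X$ up to shift.
So $\mu_i$ is invertible, with inverse given by $T^{-1}$.

By \eqref{cover} and \eqref{mut}, the push-down of $\mu_iX$ is the mutation of the family $\Phi X$ at the rows $i,i^*$.
Likewise, the push-down of $\mu_i^{-1}X$ is the inverse mutation.

The next section proves the following classification.
We denote by $\sigma_1,\dots,\sigma_{m-1}$ the usual generators of $B_m$.

\begin{Th}\label{classify}
There are signs $\varepsilon_1,\dots,\varepsilon_{m-1}$ and a bijection
\[\beta\colon\{\text{standard systems}\}/\text{equivalence}\longrightarrow B_m/Z(B_m)\]
such that $\beta(S)=1$ and $\beta(\mu_iX)=\beta(X)\sigma_i^{\varepsilon_i}$.
In particular, every standard system is equivalent to one obtained from $S$ by the operations $\mu_i^{\pm1}$.
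\end{Th}

\section{The classification of standard systems}

We assume $\Delta=A_n$, so that $h=n+1$, until Subsection \ref{typeD}.

\subsection{The surface}

Define $f\in\C[u,v]$ by $f(x+y,xy)=x^h+y^h$.
Explicitly,
\[f=u^{h-2m}\prod_{k=1}^m(u^2-a_kv)\]
with distinct nonzero numbers $a_k$.
Let $\Sigma=f^{-1}(1)$ be the Milnor fiber.
The monodromy is $(u,v)\mapsto(\zeta u,\zeta^2v)$, where $\zeta=e^{2\pi\sqrt{-1}/h}$.

The function $s=v/u^2$ is the quotient map by the monodromy, and $u^{-h}=\prod_k(1-a_ks)$ where $u\neq0$.
So $\Sigma$ is an $h$-fold cyclic cover of a sphere with the $m$ \textit{punctures} $1/a_k$ and one further special point $\infty$.
The point $\infty$ is a cone point of order two if $h$ is even, and it is removed if $h$ is odd.
We never count $\infty$ among the punctures.
Small loops around the $m$ punctures all act by the same generator of the deck group.

The category $\cD$ is the derived category of the Auslander algebra of the linearly oriented quiver $A_{n-1}$ \cite{IO}.
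By \cite{DiDedda}, it is therefore the derived Fukaya--Seidel category of $f$.
Let $\cF$ be the derived Fukaya category of the graded surface $\Sigma$.
The inclusion of the directed category of vanishing cycles gives an exact functor $\partial\colon\cD\to\cF$.
Put
\[H^r(X,Y)=\Hom^r_\cF(\partial X,\partial Y).\]
We collect the known facts that we need.

\begin{Prop}\label{surface}
\begin{itemize}
\item[(1)] There is a natural long exact sequence
\[\Hom^r(X,\nu Y)\to\Hom^r(X,Y)\xrightarrow{\ \partial\ }H^r(X,Y)\to\Hom^{r+1}(X,\nu Y)\to\cdots.\]
\item[(2)] If $X$ is exceptional, then $\partial X$ is a graded simple closed curve $c(X)$ with a local system of rank one.
The isomorphism $K_0(\cD)\cong H_1(\Sigma;\Z)$ sends $[X]$ to $\pm[c(X)]$.
\item[(3)] Consider two graded simple closed curves with local systems of rank one.
If the curves are not isotopic, their graded morphism space has a basis given by the intersection points in minimal position, in degrees which depend only on the gradings.
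If the graded curves coincide, then either the space is zero, or the objects are isomorphic and the space is $H^*(S^1)$.
\item[(4)] The twist functor along such an object acts on underlying curves as the Dehn twist.
\item[(5)] For exceptional $X$ we have $c(\nu X)=\phi\,c(X)$, where $\phi$ is the monodromy or its inverse, independently of $X$.
\end{itemize}
\end{Prop}

\begin{proof}
(1) The quotient of the full subcategory on the vanishing cycles by the directed subcategory is the dual bimodule shifted by $[-1]$ \cite{Seidel-I}.
This gives a triangle $\nu Y\to Y\to\partial^R\partial Y\to$, where $\partial^R$ is the right adjoint.

(2) By (1) and Serre duality, $H^*(X,X)\cong H^*(S^1)$.
The vanishing cycles form a basis of both $K_0(\cD)$ and $H_1(\Sigma;\Z)$, so the class of $\partial X$ is nonzero.
Such spherical objects are simple closed curves with local systems of rank one; see \cite[Theorem 4.3]{HKK} and the version of \cite[Theorem 1.1]{AS} for surfaces with boundary proved there.

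(3) See \cite{HKK,OPS}.

(4) See \cite[Section 17]{Seidel-book}.

(5) The product of the twist functors along the vanishing cycles sends $Y$ to the cone of $\partial\partial^RY\to Y$ \cite[Section 5]{Seidel-book}.
By the triangle in (1), it sends $\partial X$ to $\partial\nu X[2]$.
The corresponding product of Dehn twists is the monodromy.
\end{proof}

Curves are taken up to isotopy, and $\iota$ denotes the geometric intersection number.
For exceptional objects $X,Y$ we have
\begin{equation}\label{int}
\Hom^*(Y,X)=0\quad\Longrightarrow\quad c(X)\ne c(Y)\ \text{ and }\ \iota(c(X),c(Y))=\dim\Hom^*(X,Y).
\end{equation}
Indeed, equal curves would give $\chi(Y,X)=\pm1$ by (2).
The formula then follows from (1) and (3), because $\Hom^*(X,\nu Y)$ is dual to $\Hom^*(Y,X)$.

\subsection{Figure-eight curves}

We call a simple closed curve $c\subset\Sigma$ \textit{good} if the curves $\phi^\ell c$ $(\ell\in\Z/h\Z)$ are distinct and
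\[\iota(c,\phi^\ell c)=\begin{cases}1&(\ell=\pm1),\\0&(\text{otherwise}).\end{cases}\]
By \eqref{table} and \eqref{int}, the curve $c(X_{i,p})$ is good for every standard system $X$ and every $i<m$.

Fix a complete $\phi$-invariant hyperbolic metric of finite area on $\Sigma$, and represent curves by geodesics.
An \textit{arc} is an embedded path in $\C$ which joins two distinct punctures and avoids the others, taken up to isotopy.
Two arcs are \textit{adjacent} if they have one common endpoint and are otherwise disjoint.

\begin{Lem}\label{eight}
A good curve $c$ projects to a figure-eight curve.
Its two lobes each contain exactly one puncture, and neither contains $\infty$.
\end{Lem}

\begin{proof}
The curve $c$ avoids the points over $\infty$.
For even $h$ this holds because $c$ is disjoint from $\phi^{h/2}c$.
Let $x$ be the point of $c\cap\phi c$.
The only two points of $c$ with the same image are $x$ and $\phi^{-1}x$.
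So the image of $c$ is a figure-eight, bounding two discs which meet only at the double point.

The two parts of $c$ between $x$ and $\phi^{-1}x$ project to loops with monodromies $\phi$ and $\phi^{-1}$.
They run around their discs in opposite directions.
Identify the deck group with $\Z/h\Z$ so that a puncture has monodromy $1$.
Then the two discs have the same boundary monodromy $\epsilon=\pm1$.

A disc with $k$ punctures has monodromy $k$ if it does not contain $\infty$, and $k-m$ if it does.
Since $0\le k\le m\le h/2$, the first case forces $k=\epsilon=1$ and the second forces $\epsilon=-1$.
At most one of the discs contains $\infty$.
So both are in the first case.
\end{proof}

Joining the two punctures inside the lobes gives an arc $\gamma(c)$.
This arc determines the figure-eight up to homotopy, and hence it determines the $\phi$-orbit of $c$.
It does not depend on the metric, because the space of invariant metrics is connected and the figure-eight varies continuously without meeting $\infty$.

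An orientation-preserving homeomorphism $b$ of $\C$ which permutes the punctures has a lift $\tilde b$ commuting with $\phi$.
Pulling back the metric, we see that $\gamma(\tilde bc)=b\gamma(c)$.

\begin{Lem}\label{adjacent}
Let $c,c'$ be good curves in different $\phi$-orbits, and put $I=\sum_{\ell\in\Z/h\Z}\iota(c,\phi^\ell c')$.
If $I=0$, then $\gamma(c)$ and $\gamma(c')$ are disjoint, including their endpoints.
If $I=2$, then they are adjacent.
\end{Lem}

\begin{proof}
Let $e,e'$ be the figure-eights, with lobes $D_1,D_2$ and $D_1',D_2'$ and double points $x,x'$.
After a small perturbation, they cross in $I$ points away from $x$ and $x'$.
A lobe contains only one puncture, so it cannot contain the other figure-eight.
This settles the case $I=0$.

Let $I=2$.
Closed curves on a sphere meet an even number of times.
So we may assume that both crossings lie in $\partial D_1\cap\partial D_1'$.
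Then $D_1\cap D_1'$ is a lens, and $D_1\cup D_1'$ is a disc.
If $x\in D_1'$, then $D_2\subset D_1'$; otherwise $D_2$ is disjoint from $D_1'\cup D_2'$.
The same holds with $e$ and $e'$ exchanged.

Suppose $x\notin D_1'$ and $x'\notin D_1$.
Geodesics bound no empty bigon, so the lens contains a puncture.
The two arcs start at this puncture and leave the lens through its two different sides.
They are adjacent.

Suppose $x\in D_1'$ and $x'\notin D_1$.
Then the puncture of $D_2$ is the puncture of $D_1'$.
We can draw $\gamma(c)$ in $D_1\cup D_2$ so that it meets $D_1'$ in one segment from this puncture to $\partial D_1'$.
We can then draw $\gamma(c')$ from the same puncture to $x'$ inside $D_1'$, avoiding that segment, and continue it in $D_2'$.
So the arcs are adjacent.
The symmetric case is the same.

Finally, suppose $x\in D_1'$ and $x'\in D_1$.
Then both arcs lie in the twice-punctured disc $D_1\cup D_1'$, so they coincide.
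This contradicts the assumption on the orbits.
\end{proof}

\subsection{Chains of arcs}

A \textit{chain} is a sequence of arcs $(\gamma_1,\dots,\gamma_{m-1})$ in which consecutive arcs are adjacent and all other pairs are disjoint.
The mapping class group of $\C$ with its $m$ punctures is $B_m/Z(B_m)$.
Since $m\ge3$, it acts simply transitively on chains.

For a standard system $X$ and $i<m$, put $\gamma_i(X)=\gamma(c(X_{i,p}))$.
This does not depend on $p$, by Proposition \ref{surface} (5).
By \eqref{table}, \eqref{int} and Lemma \ref{adjacent}, these arcs form a chain $\gamma(X)$.
It depends only on the equivalence class of $X$.
We define $\beta(X)\in B_m/Z(B_m)$ by
\[\gamma(X)=\beta(X)\,\gamma(S),\]
and we take $\sigma_i$ to be the half twist along $\gamma_i(S)$.

\begin{Lem}\label{align}
Let $X,X'$ be standard systems, and let $b$ be a mapping class with $b\gamma(X)=\gamma(X')$.
Then $b$ has a lift $\tilde b$ such that $\tilde b\,c(X_{i,p})=c(X'_{i,p})$ for all $i<m$ and all $p$.
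\end{Lem}

\begin{proof}
For any lift $\tilde b$ there are $t_i\in\Z/h\Z$ with $\tilde b\,c(X_{i,p})=c(X'_{i,p+2t_i})$.
The curve in position $(i+1,q)$ meets exactly two curves of row $i$, namely those in positions $q\pm1$.
This forces $t_{i+1}=t_i$.
Composing $\tilde b$ with a power of $\phi$ makes all $t_i$ zero.
\end{proof}

\begin{Prop}\label{half}
There are signs $\varepsilon_i$ such that $\beta(\mu_iX)=\beta(X)\sigma_i^{\varepsilon_i}$ for all standard systems $X$.
\end{Prop}

\begin{proof}
Write $\gamma_j=\gamma_j(X)$ and $\gamma_j'=\gamma_j(\mu_iX)$.
Let $\sigma$ be the half twist along $\gamma_i$.
By \eqref{mut}, we have $\gamma_j'=\gamma_j$ unless $|j-i|=1$.

Let $|j-i|=1$ and $j<m$.
The object $Y=(\mu_iX)_{j,q}$ lies in a non-split triangle
\[X_{j,q}\to Y\to X_{i,q-1}\to X_{j,q}[1].\]
We compute the morphisms between $Y$ and row $j$ of $X$ by \eqref{table}.
The connecting maps
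\begin{gather*}
\Hom^0(X_{j,q},X_{j,q})\to\Hom^1(X_{i,q-1},X_{j,q}),\\
\Hom^1(X_{j,q-2},X_{i,q-1})\to\Hom^2(X_{j,q-2},X_{j,q})
\end{gather*}
are bijective, the second by Serre duality.
Hence $\Hom^*(Y,X_{j,q'})\ne0$ only for $q'\equiv q+2$, and $\Hom^*(X_{j,q'},Y)\ne0$ only for $q'\equiv q$.
Both spaces are then one-dimensional.
By \eqref{int} and Lemma \ref{adjacent}, $\gamma_j'$ is adjacent to $\gamma_j$.
It is also adjacent to $\gamma_i'=\gamma_i$.

The object $\partial Y$ is the twist of $\partial X_{j,q}$ along $\partial X_{i,q-1}$.
So $c(Y)$ is the Dehn twist of $c(X_{j,q})$ along $c(X_{i,q-1})$.
It follows that $\gamma_j'$ lies in the disc with three punctures around $\gamma_i\cup\gamma_j$.
In this disc, the arcs adjacent to both $\gamma_i$ and $\gamma_j$ are $\sigma^{\pm1}\gamma_j$.

If both $j=i-1$ and $j=i+1$ occur, then the two signs agree.
Otherwise $\gamma'_{i-1}$ and $\gamma'_{i+1}$ would cross, as $\gamma_{i-1}$ and $\sigma^{\pm2}\gamma_{i+1}$ do.
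Thus $\gamma(\mu_iX)=\sigma^{\varepsilon}\gamma(X)$ for a sign $\varepsilon$.

The curves of $\mu_iX$ in the rows below $m$ are obtained from those of $X$ by fixed Dehn twists and powers of $\phi$.
By Lemma \ref{align}, the sign $\varepsilon$ therefore depends only on $i$.
Since $\sigma=\beta(X)\sigma_i\beta(X)^{-1}$, the formula follows.
\end{proof}

In particular, $\beta$ is surjective.

\subsection{Recovering the objects}

The functor $\partial$ is not fully faithful, so equality of curves does not immediately give isomorphism of objects.
The next lemma shows that it does so for standard systems.

\begin{Lem}\label{recover}
Let $X$ be a standard system and $i<m$.
If $c(X_{i,p})=c(S_{i,p})$ for all $p$, then there is $r_i\in\Z$ with $X_{i,p}\cong S_{i,p}[r_i]$ for all $p$.
\end{Lem}

\begin{proof}
Fix $p$, and put $E=S_{i,p}$ and $Y=X_{i,p}$.
After shifting $X$, we may assume that $\partial E$ and $\partial Y$ have the same graded curve.
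In both systems, consecutive curves of row $i$ meet in one point, and this point gives a morphism of degree $2$.
Hence $\partial\nu^\ell E$ and $\partial\nu^\ell Y$ have the same graded curve for every $\ell$.

Recall that $\nu^h$ acts as $[-6]$.
By Proposition \ref{surface} (3), the space $H^r(E,\nu^\ell Y)$ can be nonzero only if, for some $t\in\Z$,
\[(\ell,r)\in\{(th,6t),\ (th,6t+1),\ (th+1,6t+2),\ (th-1,6t-1)\}.\]
Therefore
\begin{equation}\label{vanish}
H^r(E,\nu^\ell Y)=0\quad\text{if $\ell\ge1$ and $r\le1$, or if $\ell\le-1$ and $r\ge0$}.
\end{equation}
Moreover, for fixed $r$ we have $\Hom^r(E,\nu^\ell Y)=0$ when $|\ell|$ is large.

Consider the maps $\Hom^r(E,\nu^{\ell+1}Y)\to\Hom^r(E,\nu^\ell Y)$ of Proposition \ref{surface} (1).
By \eqref{vanish}, they are surjective for $\ell\ge1$ and $r\le1$.
So $\Hom^r(E,\nu Y)=0$ for $r\le1$, and hence
\[\Hom^r(E,Y)\cong H^r(E,Y)\qquad(r\le0).\]
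Again by \eqref{vanish}, the same maps are injective for $\ell\le-1$ and $r\ge1$.
So $\Hom^r(E,Y)=0$ for $r\ge1$.
Since $H^r(E,Y)=0$ for $r<0$, we obtain $\chi(E,Y)=\dim H^0(E,Y)$.

On the other hand, $[Y]=\pm[E]$, so $\chi(E,Y)\ne0$.
Thus $H^0(E,Y)$ contains an isomorphism $\partial E\to\partial Y$, and it comes from a morphism $E\to Y$.
The cone $C$ of this morphism satisfies $\partial C=0$.
By Proposition \ref{surface} (1), $\Hom^0(\nu^\ell C,C)$ is independent of $\ell$ up to isomorphism.
It vanishes for large $\ell$, so $C=0$.
Thus $Y\cong E$, and applying powers of $\nu$ gives the claim for all $p$.
\end{proof}

The chain contains no arc for the middle rows.
These rows are nevertheless determined by the others.

\begin{Lem}\label{middle}
If a standard system $X$ satisfies $X_{i,p}\cong S_{i,p}$ for all $i<m$, then $X_u\cong S_u$ for all $u$.
\end{Lem}

\begin{proof}
Put $J=\{m,h-m\}$.
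By (S1), the claim holds in all rows outside $J$, and it suffices to treat $M=X_{m,p}$.
We regard $M$ as an indecomposable nonprojective $\cM$-module.
By (S2), its top and its socle lie in the rows $J$.

Let $\cM_J$ be the full subcategory of $\cM$ on these rows, and let $M_J$ be the restriction of $M$.
The condition on top and socle says that $M$ is the image of the canonical map from the module induced from $M_J$ to the module coinduced from $M_J$.
So $M_J$ is indecomposable.
The quiver of $\cM_J$ is a linearly oriented line, so $M_J$ is uniserial.
Hence $M$ has a simple top $S_{j,q}$ with $j\in J$, and a simple socle.

The module $P_{j,q}$ has a basis indexed by the pairs $(a,b)$ with $0\le a<j$ and $0\le b<h-j$.
The element $(a,b)$ lies at the vertex $(j-a+b,\,q+a+b)$.
Since $M$ has a simple socle, it is the quotient with basis $\{a\le a_0,\ b\le b_0\}$ for some $a_0,b_0$.
The top of its syzygy lies at the vertices
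\[(j-a_0-1,\ q+a_0+1)\quad\text{and}\quad(j+b_0+1,\ q+b_0+1),\]
where a vertex in row $0$ or row $h$ is omitted.

By (S2), the part of this top outside $J$ is $(m-1,p+1)$ if $h$ is odd, and $(m\pm1,p+1)$ if $h$ is even.
Hence $j-a_0=m$, and the socle of $M$ lies in row $m+b_0\in J$.

If $h$ is even, this gives $j=m$ and $a_0=b_0=0$.
If $h$ is odd, then $m<j+b_0+1\le m+3\le n$.
So the second vertex is present, and it must lie in row $m+1$.
Again $j=m$ and $a_0=b_0=0$.
In both cases $q=p$, and $M\cong S_{m,p}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{classify} in type $A$]
By Proposition \ref{half}, it remains to prove that $\beta$ is injective.
The operations $\mu_i$ are invertible and respect equivalence.
So it is enough to show that $\beta(X)=1$ implies that $X$ is equivalent to $S$.

By Lemma \ref{align}, after applying a power of $\nu$ we have $c(X_{i,p})=c(S_{i,p})$ for all $i<m$.
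Lemma \ref{recover} gives $X_{i,p}\cong S_{i,p}[r_i]$.
In both systems, the morphisms from position $(i,p)$ to position $(i+1,p+1)$ lie exactly in degree $1$.
So all $r_i$ are equal.
After a shift, Lemma \ref{middle} applies.
\end{proof}

\subsection{Type $D$}\label{typeD}

Let $\Delta=D_n$ with $n\ge5$ odd.
Then $m=n-1$ and $h=2m$.
We write $\cD_D$ for its category, and $\cD_A$ for the category of type $A_{h-1}$.
Let $\psi$ and $\theta$ be the involutions $(i,p)\mapsto(i^*,p)$ of $\Z A_{h-1}$ and of $\Z D_n$.

The skew group category of the mesh category of $\Z A_{h-1}$ by $\psi$ is Morita equivalent to the mesh category of $\Z D_n$ \cite{RR}.
Induction and restriction give biadjoint exact functors $I\colon\cD_A\to\cD_D$ and $R\colon\cD_D\to\cD_A$.
They commute with $\nu$ and satisfy
\[RI\cong\mathrm{id}\oplus\psi_*,\qquad IR\cong\mathrm{id}\oplus\theta_*.\]
An indecomposable object fixed by $\theta_*$ has the form $IX$ with $X\not\cong\psi_*X$.

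We have $\psi=\tau^m\kappa$, and $\theta=\tau^m\kappa$ because $n$ is odd.
So the action of $\theta_*$ on a standard system is prescribed by (S1).
This is the only place where the classification uses the parity of $n$.

\begin{proof}[Proof of Theorem \ref{classify} in type $D$]
Let $Y$ be a standard system in $\cD_D$.
We construct a standard system $X$ in $\cD_A$.

For $i<m$, the object $Y_{i,i}$ is fixed by $\theta_*$.
So $Y_{i,i}\cong IX_{i,i}$, where $X_{i,i}$ is unique up to $\psi_*$.
By adjunction,
\[\Hom^r(IZ,IZ')\cong\Hom^r(Z,Z')\oplus\Hom^r(Z,\psi_*Z').\]
Once $X_{1,1}$ is chosen, there is therefore a unique choice of the other $X_{i,i}$ such that $\Hom^1(X_{i,i},X_{i+1,i+1})\ne0$ for $i\le m-2$.
Put
\[X_{i,i+2\ell}=\nu^\ell X_{i,i},\qquad X_{h-i,p}=\psi_*X_{i,p},\qquad X_{m,p}=RY_{n,p}.\]
Then $IX_{m,p}\cong Y_{n-1,p}\oplus Y_{n,p}$.

Condition (S1) holds because $\kappa=\tau^{-m}\psi$.
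The spaces which (S2) requires to be nonzero are nonzero, by construction, adjunction and Serre duality.
The adjunction formulas and (S2) for $Y$ show that there are no further morphisms in degrees $0,1,2$.
So $X$ is a standard system.

The system $X$ is unique up to $\psi_*$, and it determines $Y$ up to $\theta_*$.
Both ambiguities are equivalences of systems.
Thus $Y\mapsto X$ is injective on equivalence classes, and it sends the simple modules to the simple modules.
Applying $I$ to \eqref{mut} shows that it commutes with $\mu_i$ for $i<m$.
Put $\beta(Y)=\beta(X)$.
This map is injective and satisfies the formula for $\mu_i$.
Hence it is also surjective.
\end{proof}

\section{Proof of Theorem \ref{main}}

For a word $w$ in the $\mu_i^{\pm1}$, we write $\mu_w$ for the corresponding operation.

\begin{Lem}\label{realize}
Let $X$ be a standard system.
There is a standard derived autoequivalence of $\Lambda$ whose induced stable equivalence $E$ satisfies $E\Phi S_u\cong\Phi X_u$ for all $u$.
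\end{Lem}

\begin{proof}
By Theorem \ref{classify}, we have $X\cong\nu^j\mu_w(S)[r]$.
Each letter of $w$ pushes down to a mutation or an inverse mutation at a set which is stable under the Nakayama functor and has no extensions between its members.
We apply Proposition \ref{tools} (1) repeatedly, and then the shift $[r]$.
This gives a basic self-injective algebra $B$ and a standard derived equivalence whose induced functor $\umod B\to\umod\Lambda$ sends the simple modules onto the set $\{\Phi X_u\}$.

This set is permuted by $\nu$.
So $B\cong\Lambda$ by Proposition \ref{recognize}.
We obtain a stable autoequivalence $E$ which lifts, and a permutation $\alpha$ of the vertices of $Q$ with $E\Phi S_u\cong\Phi X_{\alpha u}$.
The permutation $\alpha$ preserves the spaces $\Hom^1$ and commutes with $\nu$.
So it is an automorphism of the translation quiver $Q$, and it induces an automorphism of $\Lambda$.
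Composing $E$ with the inverse of this automorphism proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(1) Apply Theorem \ref{classify} and Lemma \ref{realize} to the standard system $X(F)$ of Lemma \ref{lift}.

(2) Let $F$ be of Morita type, and take $E$ as in (1).
Then $E^{-1}F$ is of Morita type and fixes the simple modules.
By Proposition \ref{tools} (2), it is induced by a Morita equivalence.
So $F$ lifts.

(3) Put $\beta(F)=\beta(X(F))$.
Let $F'$ be a second autoequivalence, and write $X(F')\cong\nu^j\mu_w(S)[r]$.
The functor $F$ commutes with $\nu$, with the shift and with mutations.
Hence $\nu^j\mu_w(X(F))[r]$ is a standard system whose push-down consists of the objects $FF'\Phi S_u$.
By Lemma \ref{lift} and Theorem \ref{classify}, we get
\[\beta(FF')=\beta(F)\beta(F').\]
So $\beta$ is a homomorphism, and it is surjective by Lemma \ref{realize}.

If $\beta(F)=1$, then $X(F)$ is equivalent to $S$.
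So some $F[r]$ sends simple modules to simple modules, and it is a Morita equivalence by Proposition \ref{tools} (2).
Conversely, the shift lies in the kernel.
A Morita autoequivalence acts on the simple modules through an automorphism of $Q$.
This automorphism comes from $\Aut\Z\Delta=\langle\tau,\kappa\rangle$, so the corresponding system is equivalent to $S$.
Hence the Morita autoequivalences also lie in the kernel.
\end{proof}

\end{document}
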